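\documentclass[12pt]{amsart}
\usepackage[top=1.3in, bottom=1.3in, left=1.2in, right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\MM}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}
\newtheorem{claim}[equation]{Claim}

\begin{document}
\title[The Kakeya Maximal Inequality in $\Z^3$]{Discrete Analogues in Harmonic Analysis: The Kakeya Maximal Inequality in $\Z^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

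\begin{abstract}
Let $V\subset\Z^3$ be any set of pairwise non-parallel vectors of length at most $A$. We prove that the discrete directional maximal function
\[ \sup_{v\in V}\Big|2^{-k}\sum_{1\le a\le 2^k} f(x-av)\Big| \]
has norm $O_\epsilon(A^\epsilon)$ on $\ell^3(\Z^3)$ at every sufficiently large scale. The same holds along $d$th powers and along the primes. This is a lattice form of the three-dimensional Kakeya maximal conjecture, and the exponent $3$ is sharp. The Euclidean and $p$-adic Kakeya theorems account only for the major arcs, and on the minor arcs the multipliers do not decay. Our main new estimate says that there the operator is of weak type $(2,2)$ with norm $O_\epsilon(A^\epsilon)$, as though the problem were planar. The proof uses the divisor bound and two applications of the Szemer\'edi--Trotter theorem, one to frequencies and one to directions.
\end{abstract}

\maketitle
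\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Bourgain's work on polynomial ergodic averages \cite{B}, the analysis of discrete operators has usually proceeded in two steps. Near rational frequencies of small denominator, the \emph{major arcs}, the multiplier factors into a Euclidean part and an arithmetic part, and the continuous theory can be imported by the methods of Magyar, Stein, and Wainger \cite{MSW} and of Ionescu and Wainger \cite{IW}. On the remaining \emph{minor arcs}, the multiplier is small. This paper treats an operator for which the second step is unavailable: the discrete Kakeya--Nikodym maximal function.

We first recall the continuous theory; \cite{DpP} is a recent survey. Let $\mathcal N_\tau f(x)$ be the supremum of the averages of $|f|$ over tubes of length $1$ and radius $\tau$ centered at $x\in\RR^n$. The Kakeya maximal conjecture, in its equivalent Nikodym form \cite{T1}, asserts that
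\begin{equation}\label{e:Nik}
\|\mathcal N_\tau\|_{L^p(\RR^n)\to L^p(\RR^n)}\le C_\epsilon\tau^{-\epsilon},\qquad p\ge n,\quad 0<\tau\le1.
\end{equation}
For $n=2$ this is C\'ordoba's theorem \cite{Cor}, which Katz \cite{Katz} extended to arbitrary sets of directions. For $n=3$, Wang and Zahl \cite{WZ} proved the Kakeya set conjecture, and the maximal conjecture was then proved in a preprint of OpenAI \cite{OAI}. The finite field analogues are due to Dvir \cite{Dv} and to Ellenberg, Oberlin, and Tao \cite{EOT}, and those modulo prime powers to Arsovski \cite{Ars} and Dhar \cite{Dh}.

By a \emph{direction set of height $A$} in $\Z^n$ we mean a set $V$ of nonzero, pairwise non-parallel lattice vectors of length at most $A$, where $A\ge2$. We write $N=|V|$ and
\begin{equation}\label{e:def}
\A_{V,k}f(x):=\sup_{v\in V}\Big|2^{-k}\sum_{1\le a\le 2^k}f(x-av)\Big|.
\end{equation}
Cladek and Krause \cite{CK} introduced a smooth version of this operator on $\Z^2$, and asked whether its norm is essentially independent of $N$ once $k$ is large. They constructed particular sets $V$ for which the $\ell^2$ norm is $O_\epsilon(N^\epsilon)$. As we explain below, a bound valid for all $V$ has to involve the height. The natural counterpart of \eqref{e:Nik} is therefore the following.

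\begin{problem}\label{p:main}
Is $\|\A_{V,k}\|_{\ell^n(\Z^n)\to\ell^n(\Z^n)}=O_\epsilon(A^\epsilon)$ for every direction set $V$ of height $A$ and all sufficiently large $k$?
\end{problem}

We answer this question in three dimensions.

\begin{theorem}\label{t:lin}
For each $\epsilon>0$ there is a constant $C_\epsilon$ with the following property. If $V\subset\Z^3$ is any direction set of height $A$, and $k\ge A^{C_\epsilon}$, then
\[ \|\A_{V,k}\|_{\ell^3(\Z^3)\to\ell^3(\Z^3)}\le C_\epsilon A^\epsilon. \]
\end{theorem}

Interpolation with the trivial $\ell^1$ estimate bounds the $\ell^p$ norm by $C_\epsilon A^\epsilon N^{(3-p)/2p}$ for $1\le p\le3$. We also obtain a Kakeya inequality for commuting transformations, in which no scale appears.

\begin{cor}\label{c:erg}
Let $(T^x)_{x\in\Z^3}$ be a measure-preserving action on a probability space, and let $\mathcal I_v$ be the $\sigma$-algebra of $T^v$-invariant sets. For every direction set $V$ of height $A$,
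\[ \Big\|\sup_{v\in V}|\E(f\mid\mathcal I_v)|\Big\|_{L^3}\le C_\epsilon A^\epsilon\|f\|_{L^3}. \]
\end{cor}

Two standard examples show how little can be improved. First, take $V=\{(B,a,b):|a|,|b|\le B\}$, and let $f$ be the indicator of the ball of radius $10\cdot2^k$. Then $\A_{V,k}f\gtrsim1/B$ on $\gtrsim(B2^k)^3$ points, so the $\ell^p$ norm is $\gtrsim N^{(3-p)/2p}$.

Second, in the spirit of G\'al \cite{Gal}, let $V=\{(a,1,0)\}$, where $a$ runs over the divisors of the product $P$ of the first $s$ primes. On $(\Z/P\Z)^3$ take $f(x)=\prod_{\varpi\mid P}f_\varpi(x_1)$, where $f_\varpi$ is the indicator of $\lfloor\varpi/2\rfloor$ residues modulo the prime $\varpi$. The maximal function in Corollary \ref{c:erg} is then $\prod\max(f_\varpi,\E f_\varpi)$, so its operator norm is at least $e^{cs}$. This is a positive power of $N=2^s$, and it exceeds $A^{c'/\log\log A}$. Hence $A^\epsilon$ cannot be replaced by $N^\epsilon$, nor by a power of $\log A$.

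\subsection{Sparse Sequences and the Minor Arcs}
The special planar direction sets of \cite{CK} were also studied along polynomials there, and along the primes by Cladek, Durcik, Krause, and Madrid \cite{CDKM}. Our argument covers such sequences at no extra cost. Fix an integer $d\ge1$, let $\mathbb A$ be either the positive integers or the primes, and set
\[ \A_vf(x):=\frac1{|\mathbb A\cap[1,2^k]|}\sum_{a\in\mathbb A\cap[1,2^k]}f(x-a^dv),\qquad L:=2^{kd}. \]

\begin{theorem}\label{t:sparse}
For each $\epsilon>0$ there is $C=C(\epsilon,d)$ such that, for every direction set $V\subset\Z^3$ of height $A$ and every $k\ge A^C$,
\[ \Big\|\sup_{v\in V}|\A_vf|\Big\|_{3}\le CA^\epsilon\|f\|_3. \]
\end{theorem}

Theorem \ref{t:lin} is the case of the positive integers with $d=1$. To describe the proof, write $\ord\alpha$ for the order of a rational point $\alpha\in\TT^n$, and define the major arcs
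\[ \MM_n(M):=\{\beta\in\TT^n:\|\beta-\alpha\|\le M/L\text{ for some }\alpha\text{ with }\ord\alpha\le M\}. \]
On these arcs we use the Euclidean and $p$-adic Kakeya theorems. This is unavoidable, since Theorem \ref{t:lin} applied to slowly varying functions gives back \eqref{e:Nik}.

At a minor arc frequency $\beta$, the vectors $v$ whose multipliers are large lie in a proper subspace. In $\Z^2$ there is then only one of them, and Plancherel's theorem finishes the proof. In $\Z^3$ they can fill a plane, and each $v$ may lie in a power of $A$ such planes. So the multipliers are neither small nor nearly disjointly supported, and the corresponding functions are neither slowly varying nor periodic. Our main estimate shows that the operator nevertheless behaves better here than on the major arcs.

\begin{theorem}\label{t:minor}
For each $\epsilon>0$ there is $C=C(\epsilon,d)$ with the following property. Let $V\subset\Z^3$ be a direction set of height $A$, let $k\ge A^C$, and suppose that $\hat f$ vanishes on $\MM_3(A^C)$. Then
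\[ \Big\|\sup_{v\in V}|\A_vf|\Big\|_{\ell^{2,\infty}(\Z^3)}\le CA^\epsilon\|f\|_2. \]
\end{theorem}

Without the hypothesis on $\hat f$, the first example above forces a loss of $N^{1/4}$. The proof of Theorem \ref{t:minor} does not use \cite{OAI}.

Our results are single-scale estimates, and the progressions must be very long. We do not treat the supremum over $k$, or dimensions $n\ge4$. For progressions whose length is a small power of $A$, one meets the arithmetic Kakeya conjecture \cite{GR}, on which we make no progress.

\bigskip

The paper is organized in three parts:

In \S\ref{s:inc} we prove an incidence estimate for minor arc plane waves;

In \S\ref{s:major} we estimate the contribution of the major arcs;

In \S\ref{s:proof} we prove Theorem \ref{t:minor}, and deduce Theorem \ref{t:sparse} and Corollary \ref{c:erg}.

\subsection{Notation}
We put $e(t)=e^{2\pi it}$ and $\hat f(\beta)=\sum_xf(x)e(-x\cdot\beta)$. A function \emph{has spectrum in} $\Sigma$ if its Fourier transform vanishes almost everywhere off $\Sigma$. For $\beta\in\TT^n$, $\|\beta\|$ is the distance to the origin. The letter $\varpi$ always denotes a prime. Lattices carry counting measure, and finite and compact groups carry probability measure.

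The constants implicit in $\lesssim$, $\approx$, and $O(\cdot)$ may depend on $d$ and on the exponents $\epsilon,\eta,p,r$, but never on $A$, $V$, or $k$. Since $N\lesssim A^3$, our theorems are trivial for bounded $A$. We assume throughout that $\epsilon$ is small and that $A$ is large in terms of these parameters.

\section{An Incidence Problem on the Minor Arcs}\label{s:inc}

On the minor arcs, $\A_vf$ is locally a sum of plane waves, one for each of the planes through $v$. We need this sum only on the set where $v$ attains the supremum, and that set is typically sparse. The purpose of this section is to turn its sparsity into a gain over orthogonality.

Call a plane $W\subset\RR^3$ \emph{admissible} if it is spanned by two lattice vectors of length at most $A$. There are $O(A^6)$ such planes. Each has a primitive normal $\xi_W\in\Z^3$ with $|\xi_W|\le A^2$, and the lattice $\Lambda_W=W\cap\Z^3$ has covolume $|\xi_W|$. Given large parameters $R$ and $X$, let
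\[ \Sigma_W:=\Big\{\theta\xi_W+\zeta\in\TT^3:\ |\zeta|\le\frac2R,\ \ \theta\in\TT,\ \ \|q\theta\|>\frac XR\ \text{ for all }1\le q\le X\Big\}. \]
We say that $E\subset\Z^3$ is \emph{$\delta$-spread} if it lies in a cube of side $R$ and
\[ |E\cap\Box\cap(a+q\Z^3)|\le\delta\,q^{-3}\operatorname{vol}(\Box) \]
for all axis-parallel cubes $\Box$ of side $R/A^3$, all $a\in\Z^3$, and all $q\le A^3$.

\begin{proposition}[Incidence estimate]\label{p:inc}
For each $\epsilon>0$ there is $C_0=C_0(\epsilon)$ such that the following holds with $X=A^{C_0}$ and $R\ge X$. Let $W_1,\dots,W_K$ be distinct admissible planes containing a lattice vector $v$ with $0<|v|\le A$. Let $\phi_i\in\ell^2(\Z^3)$ have spectrum in $\Sigma_{W_i}$, and let $E$ be $\delta$-spread with $\delta\ge A^{-3}$. Then
\[ \sum_{x\in E}\Big|\sum_i\phi_i(x)\Big|^2\lesssim A^\epsilon\min\big(1,\sqrt{K\delta}\big)\sum_i\|\phi_i\|_2^2+\sum_{x\in E}\max_i|\phi_i(x)|^2. \]
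\end{proposition}

This is a relative of the Szemer\'edi--Trotter theorem for well-spaced tubes of Guth, Solomon, and Wang \cite{GSW}. Our proof is arithmetic, and applies to the frequencies the classical theorem \cite{ST}: a set $P$ of points and a set $\mathcal L$ of lines in the real plane determine
\begin{equation}\label{e:ST}
O\big(|P|^{2/3}|\mathcal L|^{2/3}+|P|+|\mathcal L|\big)
\end{equation}
incidences.

\subsection{The Proof of Proposition \ref{p:inc}}
We take $C_0\ge20$ and abbreviate $\xi_{W_i},\Lambda_{W_i},\Sigma_{W_i}$ to $\xi_i,\Lambda_i,\Sigma_i$. Put
\[ w_i:=v\times\xi_i\in\Lambda_i,\qquad\Delta_{ij}:=w_i\cdot\xi_j=\det(v,\xi_i,\xi_j),\qquad B:=A^5. \]
Then $|w_i|\le A^3$, $\Delta_{ii}=0$, and $1\le|\Delta_{ij}|\le B$ for $i\ne j$. Moreover,
\begin{equation}\label{e:dot}
\|w_i\cdot\beta-\Delta_{ij}\theta\|\le2A^3/R\qquad\text{for }\beta=\theta\xi_j+\zeta\in\Sigma_j.
\end{equation}
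If $\beta$ also belonged to $\Sigma_i$ with $i\ne j$, we would get $\|\Delta_{ij}\theta\|\le4A^3/R$, which is excluded. So the sets $\Sigma_j$ are disjoint. This proves the estimate with $1$ in place of the minimum, and it remains to obtain the factor $\sqrt{K\delta}$.

\subsubsection*{Rational points on concurrent lines}
The next lemma supplies the saving. The trivial bound has $K^2$ in place of $K$.

\begin{lemma}\label{l:rat}
Let $Z\ge B$ and $\eta>0$. Let $a(j,r)\ge0$ be supported on $1\le j\le K$ and on nonzero rationals $r$ whose numerator and denominator are at most $Z$ in absolute value. Then
\[ \sum_i\sum_{t\in\mathbb Q}\Big(\sum_{j\ne i}a(j,t/\Delta_{ij})\Big)^2\lesssim Z^\eta K\sum_{j,r}a(j,r)^2. \]
\end{lemma}

\begin{proof}
In the plane $v^\perp$, identify $(j,r)$ with the point $r\xi_j$, and $(i,t)$, $t\neq0$, with the line $\{y:w_i\cdot y=t\}$. They are incident exactly when $t=r\Delta_{ij}$. We must show that the incidence matrix has norm $\lesssim Z^{O(\eta)}\sqrt K$. Note that each point lies on at most $K$ of the lines, and each line contains at most $K$ of the points.

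We color the incidences, borrowing the device of sorting by the amount of cancellation from Haagerup's inequality \cite{Haa}. Write $r=b/c$ in lowest terms, let $h=\gcd(c,\Delta_{ij})$, and give the incidence the color $g=hr$. The fraction
\[ t=\frac{b\cdot(\Delta_{ij}/h)}{c/h} \]
is in lowest terms. Thus $g/r$ divides the denominator of $r$, and $t/g$ divides the numerator of $t$. By the divisor bound, each point and each line meets only $O(Z^\eta)$ colors. By Cauchy--Schwarz, it is enough to bound the norm of the matrix of a single color.

An incidence of color $g$ is determined by $i$, $j$, and the divisor $h$ of $\Delta_{ij}$. So there are only $O(Z^\eta K^2)$ of them. Let $\mathcal I$ count those between given sets $P$ and $\mathcal L$. If the first term of \eqref{e:ST} dominates, then
\[ \mathcal I\lesssim\mathcal I^{1/4}(|P||\mathcal L|)^{1/2}\lesssim Z^\eta(K|P||\mathcal L|)^{1/2}. \]
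Otherwise $\mathcal I\lesssim\max(|P|,|\mathcal L|)$. Since $\mathcal I\le K\min(|P|,|\mathcal L|)$, the same bound follows. Only $Z^{O(1)}$ points and lines are involved, so a dyadic decomposition passes from indicators to general functions at a logarithmic cost.
\end{proof}

\subsubsection*{Averaging along planes}
For $w\in\Lambda_i$, define
\[ \sigma_i(w):=|\xi_i|R^{-2}(1+|w|/R)^{-3},\qquad\mu_i(w):=|\xi_i|R^{-2}\psi(w/R), \]
and extend both by zero to $\Z^3$. Here $\psi\ge0$ is a fixed radial Schwartz function on the plane, with $\psi\ge1$ on the disc of radius $2$ and $\hat\psi$ supported in the unit disc. We have $\mu_i\lesssim\sigma_i$ and $\|\sigma_i\|_1\approx1$. Set
\[ u_i:=\one_E*\mu_i. \]
Poisson summation on $\Lambda_i$ gives
\begin{equation}\label{e:supp}
\widehat{u_i}(\gamma)\ne0\quad\Longrightarrow\quad\|w_i\cdot\gamma\|\le A^3/R.
\end{equation}
If $\psi$ is replaced by a function whose transform equals $1$ on the disc of radius $2$ and vanishes outside the disc of radius $3$, the resulting kernel reproduces every $\phi$ with spectrum in $\Sigma_i$. Such a $\phi$ therefore satisfies $|\phi|^2\lesssim|\phi|^2*\sigma_i$. We draw two conclusions:
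\begin{align}
\sum_{x\in E}\frac{|\phi(x)|^2}{u_i(x)}&\lesssim\|\phi\|_2^2&&\text{if $\phi$ has spectrum in }\Sigma_i,\label{e:same}\\
\sum_{x\in\Z^3}u_i(x)|\phi(x)|^2&\lesssim\delta\|\phi\|_2^2&&\text{if $\phi$ has spectrum in }\Sigma_j,\ j\ne i.\label{e:cross}
\end{align}
For \eqref{e:same}, observe that $u_i(x)\ge|\xi_i|R^{-2}|E\cap(x+\Lambda_i)|$ when $x\in E$. Hence $(\one_E/u_i)*\sigma_i\le1$.

For \eqref{e:cross}, it suffices to show that $\one_E*\sigma\lesssim\delta$, where $\sigma=\sigma_i*\sigma_j$. Choose three independent vectors of length at most $A$ in $\Lambda_i\cup\Lambda_j$, and let $q\le A^3$ be the absolute value of their determinant. By Cramer's rule, each $h\in q\Z^3$ with $|h|\le2R/A^3$ is the sum of an element of $\Lambda_i$ and an element of $\Lambda_j$, both of length $O(R)$. So $\sigma(x+h)\approx\sigma(x)$ for these $h$. Thus $\sigma$ is constant up to a bounded factor on each set $\Box\cap(a+q\Z^3)$, and the bound follows because $E$ is $\delta$-spread.

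\subsubsection*{A weighted inequality}
We now show that, on average over $i$, the waves stay nearly orthogonal with respect to the weights $u_i$.

\begin{lemma}\label{l:weight}
If $C_0$ is large enough in terms of $\epsilon$, then
\[ \sum_i\sum_{x\in\Z^3}u_i(x)\Big|\sum_{j\ne i}\phi_j(x)\Big|^2\lesssim A^\epsilon K\delta\sum_j\|\phi_j\|_2^2. \]
\end{lemma}

\begin{proof}
Expand the square. The diagonal terms are acceptable by \eqref{e:cross}. Let $\Sigma=\bigsqcup_j\Sigma_j$. The other terms make up the quadratic form of the self-adjoint operator $T$ on $L^2(\Sigma)$ with kernel
\[ T(\beta,\beta')=\one_{j\ne j'}\sum_{i\ne j,j'}\widehat{u_i}(\beta-\beta'),\qquad\beta\in\Sigma_j,\ \beta'\in\Sigma_{j'}. \]
We estimate $\|T\|$ by the trace method.

First we give a crude Hilbert--Schmidt bound. For $j\ne j'$, choose three independent vectors $w\in\Lambda_j\cup\Lambda_{j'}$ of length at most $A$. On $\Sigma_j\cap(\Sigma_{j'}+\gamma)$, each $w\cdot\beta$ is confined to an arc of length $O(A/R)$. This set therefore has measure $O(A^3R^{-3})$. Since $\|u_i\|_2^2\lesssim R^3$,
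\begin{equation}\label{e:HS}
\|T\|_{\mathrm{HS}}\lesssim K^2A^{3/2}\lesssim A^{14}.
\end{equation}

Next we label the frequencies that $T$ can reach from a given one in a bounded number of steps. For $\beta\in\Sigma$, choose $\theta(\beta)$ measurably as in the definition of $\Sigma_j$. Fix $\beta_0\in\Sigma$ and put $\theta_0=\theta(\beta_0)$. Let $\Sigma^{(s)}$ consist of those $\beta\in\Sigma$ for which
\[ \|c\,\theta(\beta)-b\,\theta_0\|\le B^{2s}/R\qquad\text{for some integers }1\le|b|,|c|\le B^s. \]
Let $s_0=\lceil34/\epsilon\rceil$, and take $C_0$ so that $X\ge2B^{3(s_0+1)}$. For $s\le s_0+1$, the \emph{label} $r(\beta):=b/c$ is well defined on $\Sigma^{(s)}$. Indeed, two choices $(b,c)$ and $(b',c')$ give
\[ \|(bc'-b'c)\theta_0\|\le2B^{3s}/R,\qquad|bc'-b'c|\le2B^{2s}, \]
and the minor arc condition on $\theta_0$ forces $bc'=b'c$.

Let $s\le s_0$, $\beta'\in\Sigma^{(s)}\cap\Sigma_{j'}$, and $\beta\in\Sigma_j$, and suppose that $\widehat{u_i}(\beta-\beta')\ne0$ with $i\ne j,j'$. By \eqref{e:dot} and \eqref{e:supp}, $\|\Delta_{ij}\theta(\beta)-\Delta_{ij'}\theta(\beta')\|\le B/R$. If $(b,c)$ is a pair for $\beta'$, then
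\[ \|c\Delta_{ij}\theta(\beta)-b\Delta_{ij'}\theta_0\|\le(B^{s+1}+B^{2s+1})/R\le B^{2s+2}/R. \]
Consequently
\begin{equation}\label{e:label}
\beta\in\Sigma^{(s+1)}\qquad\text{and}\qquad r(\beta)\Delta_{ij}=r(\beta')\Delta_{ij'}.
\end{equation}
In particular, $T$ maps $L^2(\Sigma^{(s)})$ into $L^2(\Sigma^{(s+1)})$.

Let $F$ and $G$ have spectrum in $\Sigma^{(s)}$ and $\Sigma^{(s+1)}$ respectively. Write $F_{j,r}$ and $G_{j,r}$ for their Fourier restrictions to the part of $\Sigma_j$ with label $r$. By \eqref{e:label}, the sum $\sum_xu_iF_{j',r'}\overline{G_{j,r}}$, with $i\ne j,j'$, vanishes unless $r\Delta_{ij}=r'\Delta_{ij'}$. By \eqref{e:cross} and Cauchy--Schwarz, it is always $O(\delta\|F_{j',r'}\|_2\|G_{j,r}\|_2)$. Lemma \ref{l:rat}, with $Z=B^{s_0+1}$ and $\eta$ small, now gives
\begin{align*}
|\langle T\hat F,\hat G\rangle|&\lesssim\delta\sum_{i,t}\Big(\sum_{j'\ne i}\|F_{j',t/\Delta_{ij'}}\|_2\Big)\Big(\sum_{j\ne i}\|G_{j,t/\Delta_{ij}}\|_2\Big)\\
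&\lesssim A^{\epsilon/2}K\delta\,\|F\|_2\|G\|_2.
\end{align*}

Since $\beta_0\in\Sigma^{(0)}$, the column $T(\cdot,\beta_0)$ is supported in $\Sigma^{(1)}$. Apply the last estimate $s_0$ times to this column, square, and integrate in $\beta_0$. We obtain
\[ \|T\|^{s_0+1}\le\|T^{s_0+1}\|_{\mathrm{HS}}\lesssim(A^{\epsilon/2}K\delta)^{s_0}\|T\|_{\mathrm{HS}}. \]
By \eqref{e:HS} and $\delta\ge A^{-3}$, it follows that $\|T\|\lesssim A^{\epsilon/2+17/s_0}K\delta\le A^\epsilon K\delta$.
\end{proof}

\subsubsection*{Conclusion}
Let $\Phi=\sum_i\phi_i$ and $U=\sum_iu_i$. At the points of $E$ where $U\le\sqrt{K\delta}$, Cauchy--Schwarz gives
\[ |\Phi|^2\le\sqrt{K\delta}\sum_i|\phi_i|^2/u_i, \]
and we apply \eqref{e:same}. At the other points of $E$, average the identity $\Phi=(\Phi-\phi_i)+\phi_i$ with weights $u_i/U$. This gives
\[ |\Phi|^2\le\frac2{\sqrt{K\delta}}\sum_iu_i|\Phi-\phi_i|^2+2\max_i|\phi_i|^2, \]
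and we apply Lemma \ref{l:weight}. Proposition \ref{p:inc} follows.\qed

\section{The Major Arcs}\label{s:major}

In this section $n\in\{2,3\}$.

\subsection{Approximations}
The multiplier of $\A_v$ is $m(v\cdot\beta)$, where $m(\theta)$ is the average of $e(-a^d\theta)$ over $a\in\mathbb A\cap[1,2^k]$. Let $\nu$ be Haar measure on $\prod_\varpi\Z_\varpi$ in the case of the integers, and on $\prod_\varpi\Z_\varpi^\times$ in the case of the primes. For rational $\alpha\in\TT$ and real $\zeta$, put
\[ S(\alpha):=\int e(-t^d\alpha)\,d\nu(t),\qquad I(\zeta):=\int_0^1e(-t^d\zeta)\,dt. \]
We use the following classical estimates, in which $c=c(d)>0$:
\begin{align}
m(\alpha+\zeta)&=S(\alpha)I(L\zeta)+O(1/k)&&\text{if }\ord\alpha\le k,\ |\zeta|\le k/L,\label{e:maj}\\
|m(\theta)|&\lesssim M^{-c}&&\text{if }\theta\notin\MM_1(M),\ 1\le M\le k.\label{e:min}
\end{align}
For the integers they follow from Weyl's inequality and the usual major arc asymptotics \cite{V}. For the primes they follow from the Siegel--Walfisz theorem and the estimates of Vinogradov and Hua \cite{Hua}.

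Fix a smooth function with $\one_{[-1,1]}\le\kappa\le\one_{[-2,2]}$, and let $\Pi_M$ be the operator on $\Z^n$ with multiplier
\[ \sum_\alpha\kappa\Big(\frac{\ord\alpha}M\Big)\kappa\Big(\frac{L\|\beta-\alpha\|}M\Big). \]
In the range considered below the terms have disjoint supports. So this multiplier takes values in $[0,1]$ and equals $1$ on $\MM_n(M)$.

\begin{proposition}\label{p:major}
Let $n\le p<\infty$, $\eta>0$, $M\ge A$, and $k\ge M^{10p}$. Then
\[ \Big\|\sup_{v\in\Z^n,\ |v|\le A}|\A_v\Pi_Mf|\Big\|_p\lesssim M^\eta\|f\|_p. \]
In particular, taking $v=0$, we have $\|\Pi_M\|_{\ell^p\to\ell^p}\lesssim M^\eta$.
\end{proposition}

This is an estimate of Ionescu--Wainger type \cite{IW,KMPWW}, and we follow the adelic point of view of Tao \cite{T2}. The difficulty is that Kakeya estimates lose a constant at each prime, and there are too many primes for us to afford this.

\subsection{The Arithmetic Factor}
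For a prime power $q$, Dhar's theorem \cite[Theorem 1.6]{Dh} gives, after rounding $g$ to integer values,
\begin{equation}\label{e:Dhar}
\E_u\max_x\Big(\E_{t\in\Z/q\Z}|g(x+tu)|\Big)^n\lesssim q^\eta\|g\|_{L^n((\Z/q\Z)^n)}^n.
\end{equation}
Here $u$ ranges over vectors having a unit coordinate, up to unit multiples. We need the Nikodym form of this estimate.

\begin{lemma}\label{l:Nq}
Let $q=\varpi^j$ and $p\ge n$. The operator
\[ \mathcal N^qg(x):=\max_{v\in(\Z/q\Z)^n}\E_{t\in(\Z/q\Z)^\times}|g(x-tv)| \]
has norm $O(q^\eta)$ on $L^p((\Z/q\Z)^n)$.
\end{lemma}

\begin{proof}
By interpolation we may take $p=n$. Consider first vectors whose first coordinate is a unit, which we may rescale to $v=(1,v')$. We use the projective transformation of \cite{T1}. Put $\tilde g(s,y)=g(-1/s,y/s)$ when $s$ is a unit, and $\tilde g(s,y)=0$ otherwise. Then $\|\tilde g\|_n\le\|g\|_n$, and
\[ g\big((0,x')-t(1,v')\big)=\tilde g\big((0,-v')+t^{-1}(1,x')\big). \]
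At least half of all residues are units, and the directions $(1,x')$ make up at least $1/n$ of all directions. So \eqref{e:Dhar} bounds the mean $n$th power of this part of the maximal function on the hyperplane $x_1=0$. Now average over the translates of that hyperplane. The other coordinates are handled in the same way.

A general nonzero vector is $\varpi^i$ times a vector with a unit coordinate. For each of the $O(\log q)$ values of $i$, apply the case just proved on the cosets of $\varpi^i(\Z/q\Z)^n$.
\end{proof}

On $(\Z/Q\Z)^n$, let $\mathcal S_vg(z)=\int g(z-t^dv)\,d\nu(t)$, and let $\mathcal O_s$ be the operator with multiplier $(\ord\alpha)^{-s}$. As in the proof of hypercontractive inequalities \cite{Bon}, a little damping turns almost every local factor into a contraction.

\begin{lemma}\label{l:tensor}
Let $n\le p\le r<\infty$ and $\operatorname{Re}s=\eta>0$. For any finite $V\subset\Z^n$, the map $(g_v)\mapsto(\mathcal S_v\mathcal O_sg_v)$ has norm $O(1)$ on $L^p((\Z/Q\Z)^n;\ell^r(V))$, uniformly in $Q$, $V$, and $\operatorname{Im}s$.
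\end{lemma}

\begin{proof}
By the Chinese remainder theorem, the map is a composition of local maps, one for each prime, acting in separate variables. It suffices to show that each local map is bounded on $L^p(\Z_\varpi^n;\ell^r)$, and is a contraction when $\varpi$ is large.

Let $\E_j$ be conditional expectation with respect to the residue classes modulo $\varpi^j$. The local map is $g\mapsto\E g+\mathcal Ug$, where
\[ (\mathcal Ug)_v=\sum_{j\ge1}\big(\varpi^{-js}-\varpi^{-(j+1)s}\big)\,\mathcal S_v\E_j(g_v-\E g_v). \]
The $d$th powers have index at most $2d$ in $\Z_\varpi^\times$, so $|\mathcal S_v\E_jh|\le2d\,\mathcal N^{\varpi^j}(\E_j|h|)$. By Lemma \ref{l:Nq}, the map $(h_v)\mapsto(\mathcal S_v\E_jh_v)$ has norm $O(\varpi^{j\eta/2})$ on $L^p(\ell^\infty)$. It is a contraction on $L^p(\ell^p)$. Interpolating and summing in $j$, we find that $\mathcal U$ has norm $O(\varpi^{-\eta/2})$ on $L^p(\ell^r)$. Each component of $\mathcal U$ clearly obeys the same bound on $L^2$ and on $L^r$.

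This proves boundedness, and it proves contractivity when $\E g=0$. Otherwise, normalize $a=\E g$ so that $\|a\|=1$, where $\|\cdot\|$ is the $\ell^r$ norm. For $h\in\ell^r$, put
\[ \lambda(h)=\operatorname{Re}\sum_v|a_v|^{r-2}\overline{a_v}h_v,\qquad\omega(h)=\sum_v|a_v|^{r-2}|h_v|^2+\min(\|h\|^r,\|h\|^p). \]
We claim that
\begin{equation}\label{e:twosided}
\|a+h\|^p-1-p\lambda(h)\approx\omega(h).
\end{equation}
When $\|h\|$ is large, both sides are comparable to $\|h\|^p$. When $\|h\|$ is bounded, let $y=\|a+h\|$, and note that $y\ge1+\lambda(h)$ by H\"older's inequality. The left side is
\[ \big(y^p-1-p(y-1)\big)+p\big(y-1-\lambda(h)\big)\approx(y-1)^2+\big(y-1-\lambda(h)\big). \]
The last expression does not involve $p$, so we may replace $p$ by $r$. Then \eqref{e:twosided} follows by summing the scalar estimate
\[ |a_v+h_v|^r-|a_v|^r-r|a_v|^{r-2}\operatorname{Re}(\overline{a_v}h_v)\approx|a_v|^{r-2}|h_v|^2+|h_v|^r. \]

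Now take $h=g-a$. We have $\E\,\omega(\mathcal Uh)\lesssim\varpi^{-\eta}\,\E\,\omega(h)$. For the first term of $\omega$ this is the $L^2$ bound. For the second, use the $L^r(\ell^r)$ bound on $h\one_{\|h\|\le1}$ and the $L^p(\ell^r)$ bound on $h\one_{\|h\|>1}$. Both $h$ and $\mathcal Uh$ have mean zero, so \eqref{e:twosided} yields $\E\|a+\mathcal Uh\|^p\le\E\|a+h\|^p$ for large $\varpi$.
\end{proof}

Let $P_M$ be the operator on $(\Z/Q\Z)^n$ with multiplier $\kappa(\ord\alpha/M)$. By Mellin inversion, $P_M$ is the integral of $M^s\mathcal O_s$ against a fixed finite measure on the line $\operatorname{Re}s=\eta$. Dominating the supremum by an $\ell^r$ norm with $r\ge\max(p,3/\eta)$, we obtain
\begin{equation}\label{e:finite}
\Big\|\sup_{|v|\le A}|\mathcal S_vP_Mg|\Big\|_p\lesssim M^\eta A^{3/r}\|g\|_p\le M^{2\eta}\|g\|_p,
\end{equation}
uniformly in $Q$.

\subsection{The Proof of Proposition \ref{p:major}}
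On the arc $\beta=\alpha+\zeta$, replace $m(v\cdot\beta)$ by $S(v\cdot\alpha)I(Lv\cdot\zeta)$. This turns $\A_v\Pi_M$ into an operator $\mathcal B_v$. The difference has norm $O(1/k)$ on $\ell^2$ by \eqref{e:maj}, and norm $O(M^4)$ on $\ell^\infty$. So it has norm $O(M^{-16})$ on $\ell^p$, which we can sum over $v$.

To estimate $\mathcal B_v$, we use the sampling argument of \cite{MSW}. Let $Q=\lceil2M\rceil!$, so that $Q\le L/M$. Define $\varphi$ and $\varphi'$ on $\RR^n$ by $\hat\varphi(\zeta)=\kappa(L|\zeta|/M)$ and $\widehat{\varphi'}(\zeta)=\hat\varphi(\zeta/2)$. On $\RR^n\times(\Z/Q\Z)^n$, set
\[ F(y,z):=Q^n\sum_{x\equiv z\ (Q)}\varphi(y-x)f(x),\qquad G_v(y,z):=\int_0^1(\mathcal S_vP_MF)(y-Lt^dv,z)\,dt. \]
Comparing Fourier expansions shows that $\mathcal B_vf(x)=G_v(x,x)$, and that $G_v=G_v*\varphi'$ in the variable $y$. Two applications of Schur's test then give
\[ \|F\|_p\lesssim\|f\|_p,\qquad\Big\|\sup_v|\mathcal B_vf|\Big\|_p\lesssim\Big\|\sup_v|G_v|\Big\|_p. \]
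Let $F^*=\sup_v|\mathcal S_vP_MF|$. By \eqref{e:finite}, $\|F^*\|_p\lesssim M^{2\eta}\|f\|_p$, and
\[ \sup_v|G_v(y,z)|\le\sup_v\int_0^1(F^**|\varphi'|)(y-Lt^dv,z)\,dt. \]
Decompose dyadically in $t$, in $|v|$, and in the tails of $\varphi'$. The right side is then dominated by a sum, with total weight $O(\log A)$, of ball averages and dilates of $\mathcal N_\tau$ with $\tau\gtrsim1/(AM)$. By \eqref{e:Nik}, its $L^p$ norm is $O(M^\eta\|F^*\|_p)$. Since $\eta$ is arbitrary, the proof is complete.\qed

\section{The Proof of Theorems \ref{t:sparse} and \ref{t:minor}}\label{s:proof}

\subsection{Reduction to Planes}
Let $V\subset\Z^n$ be a direction set of height $A$. Let $M_0=A^{3/c}$, with $c$ as in \eqref{e:min}, and let $\tA_v$ have multiplier $(m\one_{\MM_1(M_0)})(v\cdot\beta)$. Then
\begin{equation}\label{e:trunc}
\sum_{v\in V}\|(\A_v-\tA_v)f\|_2^2\lesssim\|f\|_2^2.
\end{equation}
Call $v\in V$ \emph{active} at $\beta$ if $v\cdot\beta\in\MM_1(M_0)$, and let $W(\beta)$ be the span of the active vectors.

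\begin{lemma}\label{l:flat}
There is a power of two $D$, with $A^3\le D\le A^{O_d(1)}$, with the following property. For every $\beta\in\TT^n$ there are $\beta^*\in\TT^n$ and an integer $1\le q(\beta)\le D$ such that
\[ \|\beta-\beta^*\|\le D/L,\qquad q(\beta)\,\beta^*\cdot w\in\Z\quad\text{for all }w\in W(\beta)\cap\Z^n. \]
\end{lemma}

\begin{proof}
Suitable multiples of active vectors form a basis $(w_i)$ of $W(\beta)$ with $|w_i|\le AM_0$ and $\|w_i\cdot\beta\|\le M_0^2/L$. By Cramer's rule, there is $\beta^*$ within $A^{O(1)}/L$ of $\beta$ such that every $w_i\cdot\beta^*$ is an integer. Let $q(\beta)$ be the index in $W(\beta)\cap\Z^n$ of the lattice generated by the $w_i$. This index is at most $\prod|w_i|$.
\end{proof}

We choose $q(\beta)$ measurably. If $\dim W(\beta)=n$, then $\beta\in\MM_n(D)$. If $\dim W(\beta)\le1$, then at most one vector is active, so
\begin{equation}\label{e:rank1}
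\sum_v\|\tA_vf\|_2^2\le\|f\|_2^2\qquad\text{if $f$ has spectrum in }\{\dim W(\beta)\le1\}.
\end{equation}

For $n=2$ there are no other cases. Writing $f=\Pi_Df+(1-\Pi_D)f$ and using Proposition \ref{p:major}, \eqref{e:trunc}, and \eqref{e:rank1}, we see that the planar maximal operator has $\ell^2$ norm $O(A^\epsilon)$ once $k\ge D^{20}$.

From now on $n=3$. If $W$ is an admissible plane, the vectors of $V\cap W$ have coordinates $O(A)$ in a reduced basis of $\Lambda_W$. Applying the planar estimate on each coset of $\Lambda_W$, and then \eqref{e:trunc}, gives
\begin{equation}\label{e:planar}
\Big\|\sup_{v\in V\cap W}|\tA_vf|\Big\|_2\lesssim A^\epsilon\|f\|_2.
\end{equation}
Our task is to add up these estimates over the different planes.

\subsection{The Proof of Theorem \ref{t:minor}}
It suffices to prove the estimate with $A^{C'\epsilon}$ for an absolute constant $C'$. Choose $\rho=\rho(\epsilon,d)>0$ with $D^\rho\le A^{\epsilon^2/2}$, and put
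\[ J=\lceil10/\epsilon\rceil,\qquad X=A^{C_0(\epsilon)},\qquad Y=2XD^{J+2}. \]
Let $M=A^C\ge Y^{1+6/\rho}$, with $C$ large in terms of $\epsilon$ and $d$, and let $k\ge M$. By \eqref{e:trunc} and \eqref{e:rank1}, we may work with $\tA_v$, and we may assume that $f$ has spectrum in
\[ \Omega:=\{\beta\notin\MM_3(M):\dim W(\beta)=2\}. \]
For $\beta\in\Omega$, Lemma \ref{l:flat} says that $q(\beta)\beta^*$ is a real multiple of $\xi_{W(\beta)}$ modulo $\Z^3$.

\subsubsection*{Random moduli}
We obtain plane waves by restricting to a residue class whose modulus is divisible by $q(\beta)$. A modulus divisible by every $q\le D$ could destroy the minor arc condition, so we use a sparse random one.

Let $\mathbf q=\prod_\varpi\varpi^{e_\varpi}$, where the $e_\varpi$ are independent, and $\mathbb P(e_\varpi\ge i)$ equals $\varpi^{-i\rho}$ if $\varpi^i\le D$ and $0$ otherwise. Then $\mathbf q\le3^D$, and
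\begin{equation}\label{e:prob}
\mathbb P(q\mid\mathbf q)\le q^{-\rho},\qquad\text{with equality when }q\le D.
\end{equation}
Take independent copies $\mathbf q_0,\dots,\mathbf q_J$, and set $Q_j=\mathbf q_0\cdots\mathbf q_j$. Define a random function $g$, depending only on $Q_0$, by
\[ \hat g(\beta)=q(\beta)^\rho\,\one_{q(\beta)\mid Q_0}\,\hat f(\beta). \]
Then $\E g=f$ and $|\hat g|\le A^\epsilon|\hat f|$. Since $\ell^{2,\infty}$ has an equivalent norm, it is enough to show that
\begin{equation}\label{e:goal}
\E\Big\|\sup_v|\tA_vg|\Big\|_{2,\infty}^2\lesssim A^{C'\epsilon}\|f\|_2^2.
\end{equation}

Call $\beta\in\Omega$ \emph{bad} if $\|qQ_J\beta\|\le YQ_J/L$ for some $1\le q\le Y$.

\begin{claim}
Each $\beta\in\Omega$ is bad with probability $O(Y^{-2})$.
\end{claim}

\begin{proof}
If $\beta$ is bad, it lies within $Y/L$ of a point $\alpha$ with $qQ_J\alpha=0$. Such a point has order at most $Y3^{(J+1)D}$. Since $L\ge2^M$, there is at most one such point near $\beta$, so $\alpha$ does not depend on the outcome. Its order exceeds $M$, because $\beta\notin\MM_3(M)$.

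For fixed $q$, the equation $qQ_J\alpha=0$ says that the integer $b=\ord(q\alpha)\ge M/Y$ divides $Q_J$. In that case $b=b_0\cdots b_J$ with $b_i\mid\mathbf q_i$. By \eqref{e:prob} and the divisor bound, this has probability $O(b^{-\rho/2})=O(Y^{-3})$. Now sum over $q$.
\end{proof}

Split $g=g^{\rm good}+g^{\rm bad}$ according to the frequency. The claim gives
\begin{equation}\label{e:bad}
\E\sum_v\|\tA_vg^{\rm bad}\|_2^2\lesssim A^{3+2\epsilon}Y^{-2}\|f\|_2^2\lesssim\|f\|_2^2.
\end{equation}
Let $g_W$ be the Fourier restriction of $g^{\rm good}$ to $\{W(\beta)=W\}$, and set
\[ \phi_{W,v}:=\tA_vg_W,\qquad H_W:=\max_{v\in V\cap W}|\phi_{W,v}|. \]
By \eqref{e:planar} and Plancherel's theorem,
\begin{equation}\label{e:HW}
\tA_vg^{\rm good}=\sum_{W\ni v}\phi_{W,v},\qquad\sum_W\|H_W\|_2^2\lesssim A^{4\epsilon}\|f\|_2^2.
\end{equation}

\subsubsection*{Making the level sets spread}
Fix $Q_0$, and write $\E'$ for expectation in $\mathbf q_1,\dots,\mathbf q_J$. Given $\lambda>0$, partition the finite set $E=\{\sup_v|\tA_vg|>\lambda\}$ into sets $E_v$ on which $|\tA_vg|>\lambda$. We may assume that $E$ is nonempty.

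Let $R_j=L/D^{j+1}$. A \emph{cell of level $j$} is the intersection of a dyadic cube of side $R_j$ with a coset of $Q_j\Z^3$. These cells form a partition $\mathcal P_j$ of $\Z^3$. A \emph{subcell} of $c\in\mathcal P_j$ is a subset of $c$ obtained by intersecting a dyadic cube of side $R_{j+1}$ with a coset of $qQ_j\Z^3$, where $q\le D$. Put
\[ \delta_{v,c}:=\max\Big(\frac{|E_v\cap c|}{|c|},\,A^{-3}\Big),\qquad\text{so that}\qquad\sum_v\delta_{v,c}\lesssim1. \]
We prune $E_v\cap c$ as follows. As long as some subcell $c'$ contains more than $A^\epsilon\delta_{v,c}|c'|$ of the surviving points, delete those points. Let $E'_{v,c}$ be what remains. We make all choices by a fixed rule, so that the pruning at level $j$ depends only on $Q_j$.

\begin{claim}\label{c:spread}
For some non-random $0\le j<J$,
\[ \E'\sum_v\sum_{c\in\mathcal P_j}|E'_{v,c}|\ge\tfrac12A^{-3\epsilon}|E|. \]
\end{claim}

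\begin{proof}
We use a density increment argument. Consider
\[ \Psi_j:=\E'\sum_v\sum_{c\in\mathcal P_j}|E_v\cap c|\,\delta_{v,c}^\epsilon,\qquad A^{-3\epsilon}|E|\le\Psi_j\le|E|. \]
Let $F\subset E_v\cap c$ be the set deleted from a subcell $c'$ in one step at level $j$. Given $Q_j$, the subcell $c'$ is a union of cells of level $j+1$ with probability at least $D^{-\rho}$, by \eqref{e:prob}. When this happens, Jensen's inequality gives
\[ \sum_{\tilde c\in\mathcal P_{j+1}}|F\cap\tilde c|\,\delta_{v,\tilde c}^\epsilon\ge\sum_{\tilde c\subset c'}|\tilde c|\Big(\frac{|F\cap\tilde c|}{|\tilde c|}\Big)^{1+\epsilon}\ge|F|\Big(\frac{|F|}{|c'|}\Big)^\epsilon\ge A^{\epsilon^2}|F|\,\delta_{v,c}^\epsilon. \]
The deleted sets are disjoint. So if they account for at least half of $\Psi_j$, then
\[ \Psi_{j+1}\ge\tfrac12D^{-\rho}A^{\epsilon^2}\Psi_j\ge A^{\epsilon^2/3}\Psi_j. \]
This cannot hold for every $j<J$, because $J\epsilon^2/3>3\epsilon$. Hence at some level the surviving points account for at least half of $\Psi_j$. Since $\delta_{v,c}\le1$, the claim follows.
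\end{proof}

\subsubsection*{Estimating the maximal function on a cell}
Fix this $j$, an outcome of the moduli, and a cell $c\in\mathcal P_j$. Choose $x_c\in c$ and let $R=R_j/Q_j$, which is much larger than $X$ and $D^2$. Let $\chi$ be a Schwartz function on $\RR^3$ with $|\chi|\ge1$ on $[-1,1]^3$ and $\hat\chi$ supported in the unit ball. For a function $\phi$ on $\Z^3$, write
\[ \phi^c(y):=\chi(y/R)\,\phi(x_c+Q_jy),\qquad y\in\Z^3. \]
Put $e_W=e_W(c):=\|H_W^c\|_2^2$. The decay of $\chi$ gives
\begin{equation}\label{e:sumcells}
\sum_{c\in\mathcal P_j}e_W(c)\lesssim\|H_W\|_2^2.
\end{equation}

We check the hypotheses of Proposition \ref{p:inc}. In the coordinate $y$, the set $E'_{v,c}$ is $O(A^\epsilon\delta_{v,c})$-spread, since $D\ge A^3$. Next, let $\beta$ be a frequency of $g_W$. Then $q(\beta)\mid Q_j$, so
\[ Q_j\beta=\theta\xi_W+\zeta,\qquad|\zeta|\le Q_jD/L\le1/R. \]
If $\|q\theta\|\le X/R$ for some $1\le q\le X$, then $\|qQ_j\beta\|\le2XD/R\le YQ_j/L$. Multiplying by $Q_J/Q_j$ would show that $\beta$ is bad, a contradiction. The factor $\chi(y/R)$ moves frequencies by at most $1/R$, so $\phi_{W,v}^c$ has spectrum in $\Sigma_W$.

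For each $v$, list the admissible planes through $v$ as $W_{v,1},W_{v,2},\dots$ in decreasing order of $e_W$. Set the first one aside, and apply Proposition \ref{p:inc} to each of the $O(\log A)$ blocks $2^b\le i<2^{b+1}$, $b\ge1$. We obtain
\begin{equation}\label{e:onev}
\sum_{E'_{v,c}}|\tA_vg^{\rm good}|^2\lesssim A^{2\epsilon}\bigg(\sum_{E'_{v,c}}\sum_WH_W^2+\sum_{i\ge2}\min\big(1,\sqrt{i\delta_{v,c}}\big)\,e_{W_{v,i}}\bigg).
\end{equation}

Now sum over $v$. The sets $E'_{v,c}$ are disjoint, so the first terms in the bracket contribute at most $\sum_We_W$. For the second terms, we use the Szemer\'edi--Trotter theorem again. The vectors of $V$ are distinct points of the real projective plane, and the planes $W$ are lines. Let $\mathcal L$ be any set of admissible planes, and let $K_v$ be the number that contain $v$. By \eqref{e:ST}, for $K\ge2$,
\[ |\{v:K_v\ge K\}|\lesssim|\mathcal L|^2K^{-3}+|\mathcal L|K^{-1}. \]
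Summing dyadically,
\[ \sum_{v:\,2\le K_v\le|\mathcal L|^{1/2}}K_v^3\lesssim|\mathcal L|^2\log A,\qquad\sum_{v:\,K_v>\max(1,|\mathcal L|^{1/2})}K_v\lesssim|\mathcal L|\log A. \]
Since $\sum_v\delta_{v,c}\lesssim1$, Cauchy--Schwarz in the first range gives
\[ \sum_{v:\,K_v\ge2}K_v\min\big(1,\sqrt{K_v\delta_{v,c}}\big)\lesssim|\mathcal L|\log A. \]
Apply this with $\mathcal L=\{W:e_W>t\}$, for which $e_{W_{v,i}}>t$ exactly when $i\le K_v$. Integrating over $t>0$ yields
\[ \sum_v\sum_{i\ge2}\min\big(1,\sqrt{i\delta_{v,c}}\big)\,e_{W_{v,i}}\lesssim\log A\sum_We_W. \]

Insert this in \eqref{e:onev} and sum over the cells. By \eqref{e:sumcells} and \eqref{e:HW},
\[ \sum_v\sum_{c\in\mathcal P_j}\sum_{E'_{v,c}}|\tA_vg^{\rm good}|^2\lesssim A^{7\epsilon}\|f\|_2^2. \]
Finally, $|\tA_vg|>\lambda$ on $E'_{v,c}$, so Claim \ref{c:spread} gives
\[ \lambda^2|E|\lesssim A^{3\epsilon}\Big(A^{7\epsilon}\|f\|_2^2+\E'\sum_v\|\tA_vg^{\rm bad}\|_2^2\Big). \]
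The right side does not depend on $\lambda$. Take the supremum over $\lambda$, then the expectation in $Q_0$, and use \eqref{e:bad}. This proves \eqref{e:goal}, and with it Theorem \ref{t:minor}.\qed

\subsection{The Proof of Theorem \ref{t:sparse} and Corollary \ref{c:erg}}
Let $M=A^C$ be given by Theorem \ref{t:minor}. Put $r=3/\epsilon>3$, and suppose that $k\ge M^{10r}$. We apply Proposition \ref{p:major} with $\eta=\epsilon/C$, so that $M^\eta=A^\epsilon$. With $p=3$ it gives
\[ \Big\|\sup_v|\A_v\Pi_Mf|\Big\|_3\lesssim A^\epsilon\|f\|_3. \]
The remaining operator $f\mapsto\sup_v|\A_v(1-\Pi_M)f|$ is of weak type $(2,2)$ with norm $O(A^\epsilon)$, by Theorem \ref{t:minor}. Its norm on $\ell^r$ is at most
\[ N^{1/r}\big(1+\|\Pi_M\|_{\ell^r\to\ell^r}\big)\lesssim A^{2\epsilon}, \]
by Proposition \ref{p:major} with $p=r$. Marcinkiewicz interpolation bounds its $\ell^3$ norm by $O(A^{2\epsilon})$. This proves Theorem \ref{t:sparse}, and hence Theorem \ref{t:lin}.

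By Calder\'on's transference principle \cite{C}, the bound of Theorem \ref{t:lin} also holds for $\sup_{v\in V}|2^{-k}\sum_{a\le2^k}f\circ T^{av}|$ in any measure-preserving system. Since $V$ is finite, we may let $k\to\infty$ using the mean ergodic theorem. This proves Corollary \ref{c:erg}.\qed

\end{document}
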